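\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{C\arabic{condition}}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\hbN}{\widehat{\mathbf{N}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dto}{\overset{d}{\to}}
\newcommand{\pto}{\overset{p}{\to}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\IP}{\mathrm{IP}}
\DeclareMathOperator{\sgn}{sgn}
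\newcommand{\step}[1]{\medskip\noindent\textsc{Step #1.}}
\newcommand{\prt}[1]{\medskip\noindent\textit{Part #1.}}

\begin{document}

\title{THE SIZE OF BRANCH-AND-BOUND TREES\\ FOR RANDOM INTEGER PROGRAMS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Branch-and-bound is the standard method for solving integer programs. On random binary
programs with $n$ variables and a fixed number of constraints, it is known to produce a
tree of polynomial size. This paper determines the degree of the polynomial.
Specifically, for a class of continuous distributions that includes the uniform packing
model and the Gaussian model, the best-bound tree has $n^\kappa$ nodes up to powers of
$\log n$. Here $\kappa$ is the number of binding constraints, a constraint whose price
vanishes in the limit being counted as one half. The result holds for every rule for
choosing the branching variable, and no tree based on variable branching is smaller by
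more than a power of $\log n$. The analysis treats the dual linear program as a quantile
regression and shows that its smallest residuals form a marked Poisson process. It also
gives the limit distribution of the integrality gap, which is normal under a simple
centering and of Gumbel type under a centering computed from the linear program, and the
size of the core of the optimal solution.
\end{abstract}

% ======================================================================
\section{Introduction}\label{sec:1}

Branch-and-bound [Land and Doig (1960)] solves an integer program by fixing variables
one at a time and discarding the subproblems whose linear relaxations cannot improve on a
known solution. Its tree can be exponentially large [Jeroslow (1974) and Chv\'atal
(1980)], yet it is often small in practice. Random programs have long been used to
understand why typical instances are easy. See, for example, Lueker (1982), Goldberg and
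Marchetti-Spaccamela (1984), Dyer and Frieze (1989) and Beier and V\"ocking (2004). This
work shows that, with $n$ variables and a fixed number $m$ of constraints, the gap between
the linear and the integer optimum is $O(\log^2n/n)$, and it derives special-purpose
polynomial algorithms from that bound.

The analysis of branch-and-bound itself is more recent. Dey, Dubey and Molinaro (2021)
proved that the tree has polynomial size for packing programs with uniform coefficients,
with an exponent that depends on $m$ and on the capacities. Borst, Dadush, Huiberts and
Tiwari (2021) obtained the bound $n^{O(m^{5/4})}$ for Gaussian coefficients. They asked
whether the dependence on the parameters can be improved and whether correlated,
noncentered coefficients can be handled. Borst, Dadush and Mikulincer (2023) obtained
$n^{\mathrm{poly}(m)}$ for centered log-concave and discrete coefficients.

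These results are upper bounds. They leave open what the true exponent is, and whether a
good branching rule can lower it. The difficulty is that the number of nearly optimal
points is exponential in the square root of $n$ times the gap, so that a constant factor
lost in the gap changes the exponent of the tree. The purpose of this paper is to answer
both questions. To do so, we locate the gap to the order of its conditional fluctuations,
which also yields its limit distribution. To our knowledge, neither a matching lower bound
on the tree nor a limit distribution for the gap has been published for any of these
models, including the ordinary knapsack problem.

The approach comes from the theory of extremal quantile regression of Chernozhukov (2005)
[see also Smith (1994) and Knight (2001)]. There, the solution of a linear program is
determined by the few observations that lie next to a hyperplane. Their rescaled
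residuals, marked by the regressors, converge to a Poisson process, and the solution
converges to the solution of a program driven by that process. In our problem the
hyperplane is given by the dual prices and the residuals are the reduced costs. Two
features are new. The hyperplane is estimated with an error much larger than the spacing
of the residuals, and the program driven by the Poisson process is a discrete one that
involves a growing number of its points.

Section~\ref{sec:2} sets up the problem. Section~\ref{sec:3} states the conditions and
shows that the small reduced costs are asymptotically Poisson and independent of the
optimal basis. The proof sums over bases as in Koenker and Bassett (1978), a device that
Portnoy (2012) combined with local limit estimates. Section~\ref{sec:4} gives the limit
laws for the gap. Their proof uses the representation of random integer partitions by
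independent variables [Fristedt (1993)], and the Poisson limit is of the kind found for
number partitioning by Borgs, Chayes and Pittel (2001). Section~\ref{sec:5} contains the
main result, on the size of the tree. Section~\ref{sec:6} determines the size of the core,
a notion due to Balas and Zemel (1980). An example is worked out in Section~\ref{sec:7},
open questions are listed in Section~\ref{sec:8}, and the proofs are in
Section~\ref{sec:9}.

% ======================================================================
\section{The setting}\label{sec:2}

Let the items $(Y_i,X_i)$, $i=1,\dots,n$, be independent copies of a profit $Y\in\R$ and a
vector of weights $X\in\R^m$. The number $m$ is fixed and $n\to\infty$. For a nonrandom
capacity $b\in\R^m$, consider
\begin{equation}\label{e:ip}
\IP\equiv\max\Bigl\{\sum_{i=1}^nY_iz_i\colon\ \sum_{i=1}^nX_iz_i\le b,\ z\in\{0,1\}^n\Bigr\}.
\end{equation}
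Let $\LP$ be the maximum when $z$ ranges over $[0,1]^n$, and let $\hat z$ attain it. The
\emph{integrality gap} is $\Delta\equiv\LP-\IP$. By duality, $\LP$ is the minimum over
$\lambda\in\R^m_+$ of the convex function
\begin{equation}\label{e:dual}
\Psi_n(\lambda)\equiv b'\lambda+\sum_{i=1}^n(Y_i-X_i'\lambda)^+ .
\end{equation}
[With $b=(1-\tau)\sum X_i$ and no sign restriction, the minimizer of \eqref{e:dual} is the
$\tau$th regression quantile of $Y$ on $X$.] Let $\hat\lambda$ be a minimizer, and put
\[
r_i\equiv Y_i-X_i'\hat\lambda,\qquad J\equiv\{j\colon\hat\lambda_j>0\},\qquad
h\equiv\{i\colon r_i=0\},\qquad D\equiv b-\sum_{i=1}^nX_i\ind(r_i>0).
\]
The $r_i$ are the \emph{reduced costs}, $J$ is the set of \emph{binding constraints}, and
$(J,h)$ is the \emph{basis}. We write $s=|J|$, and $x_J$ for the subvector of $x$ indexed
by $J$. For $i\notin h$ we have $\hat z_i=\ind(r_i>0)$. Substituting
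$\LP=\Psi_n(\hat\lambda)$ gives the familiar formula for the \emph{deficit} of any
$z\in[0,1]^n$,
\begin{equation}\label{e:deficit}
\delta(z)\equiv\LP-\sum_iY_iz_i=\sum_i|r_i||z_i-\hat z_i|
+\hat\lambda'\Bigl(b-\sum_iX_iz_i\Bigr).
\end{equation}

A \emph{face} is a subset of $[0,1]^n$ obtained by fixing some coordinates at $0$ or $1$.
Its \emph{value} is the maximum of $\sum Y_iz_i$ over its feasible points, or $-\infty$ if
there are none. The nodes of a branch-and-bound tree are faces, and the root is the cube.
The \emph{best-bound} algorithm selects an open node of largest value and computes an
optimal vertex of its linear program. The node is closed if it is infeasible, if the
vertex is integral, or if its value does not exceed that of a known integer solution.
Otherwise a \emph{branching rule} picks a fractional coordinate of the vertex, and the
node is split by fixing that coordinate at $0$ and at $1$. The rule may depend on the
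data in any way.

For $0<\gamma\le1$ we measure the work needed to close a fraction $\gamma$ of the gap in
two ways:
\begin{align*}
T(\gamma)&\equiv\text{number of nodes of value at least $\LP-\gamma\Delta$ split by the
best-bound algorithm},\\
S(\gamma)&\equiv\text{least number of faces of value at most $\LP-\gamma\Delta$ that cover }
\{0,1\}^n .
\end{align*}
The best-bound algorithm never splits a node of value less than $\IP$ [Dey, Dubey and
Molinaro (2021), Lemma 1], so its final tree has $2T(1)+1$ nodes. Any tree that proves
optimality by fixing variables has at least $S(1)$ leaves, however it was found. The nodes
counted by $T(\gamma)$, together with their children, form a subtree whose leaves have
value at most $\LP-\gamma\Delta$. Hence
\begin{equation}\label{e:ST}
S(\gamma)\le T(\gamma)+1 .
\end{equation}

% ======================================================================
\section{The restrictions on the model and the law of the reduced costs}\label{sec:3}

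This section states the conditions, gives their main consequence and presents examples.
The abbreviation w.h.p.\ means with probability tending to one, and logarithms are
natural.

\begin{condition}\label{C1}
$(Y,X)$ has a density $g$ with $g(y,x)\le Ce^{-c(|y|+|x|)}$ for some $c,C>0$.
\end{condition}

\begin{condition}\label{C2}
$b=n\beta+O(\sqrt n)$, and $\Psi(\lambda)\equiv\beta'\lambda+E(Y-X'\lambda)^+$ attains its
minimum over $\R^m_+$ at some $\lambda^*$.
\end{condition}

\begin{condition}\label{C3}
$\rho\equiv2\int g(x'\lambda^*,x)\,dx>0$, and for some $C,\epsilon>0$ and all
$(\lambda,u)$ near $(\lambda^*,0)$,
\[
\int|g(x'\lambda+u,x)-g(x'\lambda^*,x)|\,dx\le C(|\lambda-\lambda^*|+|u|)^\epsilon .
\]
\end{condition}

Condition~\ref{C3} plays the role of the tail equivalence condition of Chernozhukov
(2005). It says, in an integrated sense, that the conditional distribution function of
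$|Y-X'\lambda^*|$ is linear near zero, with a slope that depends on $X$. The profit and
the weights may be dependent and need not be centered. Under Condition~\ref{C1}, every
Lipschitz density satisfies the displayed inequality with $\epsilon=1/2$.

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit-rate Poisson process on
$(0,\infty)$, let $\varepsilon_i$ be fair random signs, and let $\cX_i$ have density
$2g(x'\lambda^*,x)/\rho$, all independent. Put $Q\equiv E\cX_1\cX_1'$ and
$\ell\equiv\log^3n$, and define the point processes
\[
\hbN(\cdot)\equiv\sum_{i\colon0<n|r_i|\le\ell}\ind\{(nr_i,X_i)\in\cdot\},\qquad
\bN(\cdot)\equiv\sum_{i\colon\Gamma_i\le\rho\ell}
\ind\{(\varepsilon_i\Gamma_i/\rho,\cX_i)\in\cdot\}.
\]
With $J^*\equiv\{j\colon\lambda_j^*>0\}$, define
\begin{equation}\label{e:kappa}
\kappa\equiv|J^*|+\tfrac12|J\setminus J^*|,\qquad
L\equiv\sum_{j\in J}\log(n\hat\lambda_j).
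\end{equation}

\begin{theorem}[Poisson law of the reduced costs]\label{thm:3}
Under Conditions~\ref{C1}--\ref{C3}, w.h.p.\ $\hat z$ and $\hat\lambda$ exist and are
unique, $|h|=|J|$, and $|L-\kappa\log n|\le C\log\log n$ for a constant $C$. Let
$\Theta\equiv(J,\hat\lambda,(X_i)_{i\in h},D)$, and let $\bN$ be independent of $\Theta$.
Then the total variation distance between the laws of $(\Theta,\hbN)$ and $(\Theta,\bN)$
tends to zero. If $\partial_j\Psi(\lambda^*)>0$ for all $j\notin J^*$, then w.h.p.\
$J=J^*$ and $\kappa=|J^*|$.
\end{theorem}

\begin{remark}[Both sides of the hyperplane]
Dyer and Frieze (1989) used the fact that the items with $\hat z_i=0$ are conditionally
independent given the solution of the linear program. The items with $\hat z_i=1$ are
not, and Borst, Dadush, Huiberts and Tiwari (2021) name this as an obstacle to using them.
Theorem~\ref{thm:3} shows that the dependence disappears near the hyperplane.
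\end{remark}

\begin{remark}[No binding constraints]\label{rem:empty}
If $J$ is empty, then $\hat z$ is integral and $\Delta=0$. This has vanishing probability
unless $\lambda^*=0$. In Sections~\ref{sec:4}--\ref{sec:6} we assume that
$\liminf P(J\ne\emptyset)>0$, and all statements are conditional on $J\neq\emptyset$.
\end{remark}

\begin{example}[Uniform packing]\label{ex:unif}
Let $(Y,X)$ be uniform on $[0,1]^{m+1}$ and $b=n\beta$ with $\beta\in(0,1/2)^m$. This is
the model of Dyer and Frieze (1989) and Dey, Dubey and Molinaro (2021). The function
$\Psi$ is coercive on $\R^m_+$ and $\partial_j\Psi(0)=\beta_j-1/2<0$, so $\lambda^*$ exists
and is not zero. Thus $X'\lambda^*$ has a bounded density, and Condition~\ref{C3} holds
with $\epsilon=1$ and $\rho=2P(X'\lambda^*\le1)$. The minimizer is unique, because the
Hessian of $\Psi$ at $\lambda^*$ is $\rho Q/2$. If the $\beta_j$ are equal, symmetry
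therefore gives $\kappa=m$.
\end{example}

\begin{example}[Gaussian coefficients]
Let $(Y,X)$ be standard normal and $b=n\beta$. Then
$\Psi(\lambda)=\beta'\lambda+\{(1+|\lambda|^2)/2\pi\}^{1/2}$. If the negative part of
$\beta$ satisfies $|\beta^-|<(2\pi)^{-1/2}$, the conditions hold with
$J^*=\{j\colon\beta_j<0\}$ and $\rho=(2/\pi-4|\beta^-|^2)^{1/2}$. If no $\beta_j$ is zero,
then w.h.p.\ $\kappa$ is the number of negative $\beta_j$. If $b=0$, then $\kappa=|J|/2$
and $P(J=\emptyset)\to2^{-m}$.
\end{example}

% ======================================================================
\section{Asymptotics of the integrality gap}\label{sec:4}

Define the normalization constants and weights
\begin{equation}\label{e:norm}
N\equiv\frac{6L}{\pi^2},\qquad\theta\equiv\frac{\rho n}{N},\qquad
\hat p_i\equiv\frac1{1+e^{\theta|r_i|}},\qquad
\Phi\equiv\sum_{i=1}^n\log(1+e^{-\theta|r_i|}).
\end{equation}
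Let $Q_J$ be the principal submatrix of $Q$ indexed by $J$, and let $\psi$ be the centered
normal density on $\R\times\R^s$ with covariance matrix
$\operatorname{diag}(\pi^2/6,\,Q_J/2)$. The centering is
\begin{equation}\label{e:A}
\begin{aligned}
A\equiv{}&L-\Phi-\frac{s-1}2\log N+s\log\rho\\
&-\log\psi\Bigl(\frac{L-\Phi-\theta\sum_i\hat p_i|r_i|}{\sqrt N},\
\frac{-\sum_i\hat p_i\sgn(r_i)X_{iJ}}{\sqrt N}\Bigr).
\end{aligned}
\end{equation}
Apart from $\rho$ and $Q$, it is computed from the solution of the linear program.

\begin{theorem}[Limit laws for the gap]\label{thm:4}
Assume Conditions~\ref{C1}--\ref{C3}.
\begin{enumerate}
\item[(i)] For each $y\in\R$, the number of feasible $z\in\{0,1\}^n$ with
$\theta\delta(z)\le A+y$ converges in distribution to a Poisson variable with mean $e^y$.
In particular,
\begin{equation}\label{e:gumbel}
\theta\Delta-A\dto\log\Gamma_1 .
\end{equation}
\item[(ii)] With $\zeta(3)=\sum_{k\ge1}k^{-3}$,
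\begin{equation}\label{e:clt}
\frac{\rho n\Delta-3\pi^{-2}(\kappa\log n)^2}{(\kappa\log n)^{3/2}}
\dto\mathcal N\Bigl(0,\ \frac{54\,\zeta(3)}{\pi^6}\Bigr).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}[Two scales]
The fluctuations of $n\Delta$ are of order $\log^{3/2}n$, and they are normal because they
come from the sum $\Phi$. Once the linear program has been solved, the remaining
fluctuations around $nA/\theta$ are of order $\log n$ and have an extreme value law of
type 1.
\end{remark}

\begin{remark}[Origin of the constants]
The $i$th smallest nonzero value of $\rho n|r_i|$ is close to $i$. The sets of variables
that can be changed at a total cost $t/(\rho n)$ therefore resemble the partitions of $t$
into distinct parts, whose number is $\exp\{(\pi+o(1))\sqrt{t/3}\}$. About $e^L$ sets must
be tried before one of them leaves an affordable slack in all binding constraints.
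\end{remark}

% ======================================================================
\section{Asymptotics of branch-and-bound}\label{sec:5}

The following theorem is the main result.

\begin{theorem}[Size of the tree]\label{thm:5}
Assume Conditions~\ref{C1}--\ref{C3}. There is a constant $C$ such that w.h.p.,
simultaneously for all branching rules,
\begin{equation}\label{e:main}
n^\kappa(\log n)^{-C}\le S(1)\le T(1)+1\le n^\kappa(\log n)^C .
\end{equation}
More generally, for each fixed $\gamma\in(0,1]$,
\begin{equation}\label{e:gamma}
\log S(\gamma)=\sqrt\gamma\,\kappa\log n+O_p(\sqrt{\log n}),
\end{equation}
and there is a constant $C$ such that w.h.p.\ $T(\gamma)\le(\log n)^CS(\gamma)$ for all
branching rules.
\end{theorem}

\begin{remark}[The exponent]
The exponent depends on the distribution and the capacities only through $\kappa$. It
never exceeds $m$, and it equals $m$ in Example~\ref{ex:unif} with equal capacities.
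\end{remark}

\begin{remark}[Branching rules]
Under best-bound selection, the worst branching rule is within a power of $\log n$ of the
smallest tree. By \eqref{e:gamma}, a budget of $n^a$ nodes, $0<a<\kappa$, closes a fraction
$(a/\kappa)^2+o_p(1)$ of the gap.
\end{remark}

\begin{remark}[Relation to earlier arguments]
Dey, Dubey and Molinaro (2021) bound $T(1)$ by $n$ times the number of binary points whose
total reduced cost is at most $\Delta$. Borst, Dadush, Huiberts and Tiwari (2021) bound
the number of such points by an exponential moment. Our upper bound follows this plan, but
counts vertices of the relaxation in order to remove the factor $n$. The lower bound
exhibits many points of which no two can share a leaf, in the manner of the hiding sets of
Kaibel and Weltge (2015).
\end{remark}

% ======================================================================
\section{The core of the optimal solution}\label{sec:6}

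Core algorithms solve the program restricted to the variables of small reduced cost. The
next result shows how many variables they need. Rank the items by increasing $|r_i|$. Let
$z^*$ be the solution of \eqref{e:ip}, which is a.s.\ unique when it exists, and call item
$i$ \emph{changed} if $z_i^*\ne\hat z_i$.

\begin{theorem}[Size of the core]\label{thm:6}
Assume Conditions~\ref{C1}--\ref{C3}, and let $N$ be as in \eqref{e:norm}.
\begin{enumerate}
\item[(i)] The largest rank of a changed item is $N\log N+O_p(N)$.
\item[(ii)] For fixed $v\in(0,\infty]$, the number of changed items of rank at most $vN$
is
\[
N\int_0^v\frac{du}{1+e^u}+O_p(\sqrt{N\log N}).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Thus the core has $(6/\pi^2+o_p(1))\kappa\log n\log\log n$ items, of which
$(6\pi^{-2}\log2+o_p(1))\kappa\log n$ are changed. These are the analogs of the laws for
the largest part and the number of parts of a random partition [cf.\ Erd\H os and Lehner
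(1941) and Fristedt (1993)].
\end{remark}

% ======================================================================
\section{An illustrative example}\label{sec:7}

Consider Example~\ref{ex:unif} with $m=1$ and $\beta=0.2$. For $0\le\lambda\le1$ we have
$E[X\ind(Y>\lambda X)]=1/2-\lambda/3$, so $\lambda^*=0.9$, $\rho=2$ and $\kappa=1$. The
tree has $n$ nodes up to logarithms. In the normal approximation \eqref{e:clt}, the ratio
of the standard deviation of the gap to its mean is
$\sqrt{6\zeta(3)}/(\pi\sqrt{\log n})$. This is still $0.23$ at $n=10^6$, so the
fluctuations remain relevant for very large programs.

Now keep $\beta_1=0.2$ and add a second constraint with $\beta_2\ge0.2$. At the prices
$(0.9,0)$ a fraction $0.55$ of the items is packed, and these items use about $0.275n$ of
the second resource. If $\beta_2>0.275$, the second constraint does not bind, and the tree
still has $n$ nodes up to logarithms. If $0.2\le\beta_2<0.275$, neither price can vanish,
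and the tree has $n^2$ nodes up to logarithms. At $\beta_2=0.275$ the second price
vanishes in the limit. The exponent is then $3/2$ or $1$, according as the second
constraint does or does not bind in the instance at hand.

% ======================================================================
\section{Conclusion}\label{sec:8}

For random binary programs with continuous coefficients and a fixed number of constraints,
the paper finds the size of the branch-and-bound tree up to logarithms, the limit
distribution of the gap and the size of the core. Several questions remain. The powers of
$\log n$ in \eqref{e:main} are not identified. The lower bound concerns variable branching
without cutting planes. Unlike some of the bounds cited in the Introduction, our results
are asymptotic and do not cover growing $m$ or integer weights. In the latter case the
constraints can be met exactly, and a different limit theory should be expected.

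% ======================================================================
\section{Proofs}\label{sec:9}

The letters $c$ and $C$ denote positive constants that do not depend on $n$ and may change
from line to line. A quantity is \emph{negligible} if it is $O(n^{-K})$ for every $K$.

% ----------------------------------------------------------------------
\subsection{A bound on convolution powers}

\begin{lemma}\label{lem:conv}
Let $q$ be a bounded density on $\R^d$ with finite second moments. Then, for all $k\ge1$
and $x,v\in\R^d$,
\[
q^{*k}(x)\le Ck^{-d/2},\qquad|q^{*k}(x+v)-q^{*k}(x)|\le C(1+|v|)k^{-(d+1)/2}.
\]
\end{lemma}

\begin{proof}
The case $k=1$ is trivial. The characteristic function $\hat q$ is square integrable, with
$|\hat q(\omega)|\le e^{-c|\omega|^2}$ for $|\omega|\le1$ and $|\hat q(\omega)|\le e^{-c}$
for $|\omega|>1$. For $k\ge2$ apply Fourier inversion. The region $|\omega|>1$ contributes
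$O(e^{-ck})$. On the region $|\omega|\le1$ use $|e^{i\omega'v}-1|\le|\omega||v|$ for the
second bound.
\end{proof}

% ----------------------------------------------------------------------
\subsection{Proof of Theorem~\ref{thm:3}}\label{sec:p3}

Step 1 locates $\hat\lambda$ by convexity. Step 2 expresses optimality of a basis as an
event concerning one sum of independent vectors. Steps 3 and 4 show that this sum is too
diffuse to be influenced by the items near the hyperplane. Step 5 collects further
properties of $\Theta$ for later use.

\step{1} Put $r_i^*=Y_i-X_i'\lambda^*$. For $v\in\R^m$,
\begin{align*}
\Psi_n(\lambda^*+v/\sqrt n)-\Psi_n(\lambda^*)
={}&n^{-1/2}v'\Bigl(b-\sum_iX_i\ind(r_i^*>0)\Bigr)\\
&+\sum_i\int_0^{X_i'v/\sqrt n}[\ind(r_i^*\le t)-\ind(r_i^*\le0)]\,dt .
\end{align*}
The first term is $\sqrt n\,v'\nabla\Psi(\lambda^*)+v'O_p(1)$, and
$v'\nabla\Psi(\lambda^*)\ge0$ whenever $\lambda^*+v/\sqrt n\in\R^m_+$. The second term is
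convex in $v$. By Conditions~\ref{C1} and \ref{C3} its mean is
\[
\int_0^1(1-t)\int(x'v)^2g(x'(\lambda^*+tv/\sqrt n),x)\,dx\,dt\to\frac\rho4v'Qv,
\]
and its variance is at most $E[(X_1'v)^2\ind(|r_1^*|\le|X_1'v|/\sqrt n)]\to0$. Pointwise
convergence in probability of convex functions is uniform on compact sets [Pollard
(1991)], and $Q$ is positive definite. Hence, for large $K$ and with probability close to
one, the left side is positive at all admissible $v$ with $|v|=K$. By convexity,
minimizers of $\Psi_n$ over $\R^m_+$ exist w.h.p.\ and all lie within $O_p(n^{-1/2})$ of
$\lambda^*$.

\step{2} Let $\varpi=(J,h)$ range over the pairs of sets of constraints and of items with
$|J|=|h|$. For each $s$ there are $O(n^s)$ pairs with $|J|=s$. Almost surely each pair
determines a unique $\lambda$ with $\lambda_j=0$ for $j\notin J$ and $Y_i=X_i'\lambda$ for
$i\in h$, and no further equation of either kind holds at this $\lambda$. For a fixed pair
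we use $r_i$, $D$, $\Theta$ and $\hbN$ for the quantities computed from this $\lambda$. If
$\lambda_J>0$, the subgradient condition says that $\lambda$ minimizes $\Psi_n$ if and
only if
\[
D\in B\equiv\Bigl\{\sum_{i\in h}z_iX_i+\sigma\colon\ z\in[0,1]^h,\ \sigma\in\R^m_+,\
\sigma_J=0\Bigr\}.
\]
Define
\begin{gather*}
G_\varpi\equiv\Bigl\{\lambda_J>0,\ |\lambda-\lambda^*|\le\ell/\sqrt n,\
\max_{i\in h}|X_i|\le\ell\Bigr\},\\
B_\varpi\equiv\{d\in B\colon|d-n\nabla\Psi(\lambda)|\le\ell\sqrt n\},\qquad
E_\varpi\equiv G_\varpi\cap\{D\in B_\varpi\}.
\end{gather*}
The event $G_\varpi$ and the set $B_\varpi$ depend only on the items in $h$. Let
$\cC\equiv\{i\notin h\colon n|r_i|\le\ell\}$. Given the items in $h$, the other $r_i$ are
independent with a density bounded by $C$. By Condition~\ref{C1} and Bernstein's
inequality, outside an event of negligible probability all pairs satisfy
\begin{equation}\label{e:trunc}
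\max_{i\le n}|X_i|\le\ell,\qquad|\cC|\le\ell^2,\qquad
|D-n\nabla\Psi(\lambda)|\le\ell\sqrt n .
\end{equation}
Since $\Psi_n$ is piecewise linear, its minimum over $\R^m_+$, when attained, is attained
at the point determined by some pair. By Step 1, some $E_\varpi$ therefore occurs w.h.p.

By Condition~\ref{C3} there is $c_0>0$ such that
$\cK\equiv\{(y,x)\colon y-x'\lambda^*\ge c_0,\ |x|\le1/c_0\}$ has positive probability. On
$G_\varpi$, for large $n$, every item in $\cK$ has $nr_i>\ell$. Except with exponentially
small probability some item lies in $\cK$. On that event $D$ is absolutely continuous
given the items in $h$, so a.s.\ it is not on the boundary of $B$. If $D$ is interior to
$B$, complementary slackness shows that $\hat z$ and $\hat\lambda$ are unique. Thus,
except with exponentially small probability, at most one $E_\varpi$ occurs, and its pair
is the basis. Consequently, uniformly over measurable $f$ with values in $[0,1]$,
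\begin{equation}\label{e:sum}
Ef(\Theta,\hbN)=\sum_\varpi E[\ind(E_\varpi)f(\Theta,\hbN)]+o(1).
\end{equation}

We record two bounds. On $G_\varpi$ the set $B_\varpi$ lies in a box with sides $2m\ell$
in the coordinates $J$ and $2\ell\sqrt n$ in the others. Also, the change of variables
from $(Y_i)_{i\in h}$ to $\lambda_J$ shows that $(\lambda_J,(X_i)_{i\in h})$ has density
\begin{equation}\label{e:jac}
|\det(x_{iJ})_{i\in h}|\prod_{i\in h}g(x_i'\lambda,x_i)\le C\ell^s\prod_{i\in h}e^{-c|x_i|}
\qquad\text{on }G_\varpi .
\end{equation}
Therefore
\begin{equation}\label{e:sizes}
\operatorname{vol}(B_\varpi)\le\ell^Cn^{(m-s)/2},\qquad P(G_\varpi)\le\ell^Cn^{-s/2}.
\end{equation}

\step{3} Fix $\varpi$ and a set $H$ of at most $m$ items. (The set $H$ is empty until
Section~\ref{sec:p5}.) Condition on $\cC$ and on the items in $h\cup H\cup\cC$, and
suppose that $G_\varpi$ holds and $|\cC|\le\ell^2$. The remaining items are i.i.d., with
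the law of $(Y,X)$ given $n|Y-X'\lambda|>\ell$. Let $U_0$ be the sum of $X_i\ind(r_i>0)$
over the first $n_0\equiv n-2m-\lceil\ell^2\rceil$ of them, and write
\[
D=b-U_0-U_1 .
\]
Then $U_0$ is conditionally independent of $U_1$, and its conditional law depends only on
$\lambda$. Under \eqref{e:trunc} we have $|U_1|\le2\ell^3$.

The law of each term of $U_0$ dominates $c_1q_0(x)\,dx$, where $c_1=P((Y,X)\in\cK)$ and
$q_0$ is the density of $X$ given $(Y,X)\in\cK$. This density is bounded and has compact
support. Hence the law of $U_0$ is a mixture of convolutions of $q_0^{*k}$ with other
laws, where $k$ is binomial with parameters $n_0$ and $c_1$. Discard the part with
$k<c_1n/2$, which has mass at most $e^{-cn}$. By Lemma~\ref{lem:conv}, the rest has a
density $p_\lambda$ with
\begin{equation}\label{e:dens}
p_\lambda(x)\le Cn^{-m/2},\qquad
|p_\lambda(x+v)-p_\lambda(x)|\le C(1+|v|)n^{-(m+1)/2}.
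\end{equation}

\step{4} Let $E_h$ denote expectation given the items in $h$. Write $\Theta_d$ for
$\Theta$ with $D$ replaced by the constant $d$, and put
$\bar f(\Theta_d)\equiv E_hf(\Theta_d,\hbN)$. Integrating over $U_0$ first and using
\eqref{e:dens}, we obtain on $G_\varpi$, up to negligible terms,
\[
E_h[\ind(D\in B_\varpi)f(\Theta,\hbN)]
=\int_{B_\varpi}\bar f(\Theta_d)p_\lambda(b-d)\,dd
+O\bigl(\ell^3n^{-(m+1)/2}\operatorname{vol}(B_\varpi)\bigr).
\]
The same formula, with the same main term, holds when $f(\Theta,\hbN)$ is replaced by
$\bar f(\Theta)$. By \eqref{e:sizes}, the expected errors summed over all pairs are at
most
\[
\sum_{s=0}^m\ell^C\,n^s\,n^{-s/2}\,n^{-(m+1)/2}\,n^{(m-s)/2}\le\ell^Cn^{-1/2}.
\]
So \eqref{e:sum} gives $Ef(\Theta,\hbN)=E\bar f(\Theta)+o(1)$, uniformly in $f$.

Under $E_h$ the process $\hbN$ is formed by $n-s$ independent points, each of which is
retained with probability $O(\ell/n)$. Its law is within $O(\ell^2/n)$ in total variation
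of the Poisson law with the same intensity, namely $(1-s/n)g(x'\lambda+u/n,x)$ on
$[-\ell,\ell]\times\R^m$. By Condition~\ref{C3}, the $L^1$ distance between this intensity
and $g(x'\lambda^*,x)$, which is the intensity of $\bN$, is
$O(\ell(\ell/\sqrt n)^\epsilon+\ell/n)$. This distance bounds the total variation distance
between the two Poisson laws. The total variation claim follows.

\step{5} For $a\in\{0,1\}^h$ put $t_a\equiv(D-\sum_{i\in h}a_iX_i)_J$. We claim that, for
some constant $C_1$, w.h.p.\ either $J$ is empty or
\begin{equation}\label{e:regular}
\begin{gathered}
\min_{j\in J}\hat\lambda_j\ge\ell^{-C_1}n^{-1/2},\qquad
D_j\ge n^{1/3}\quad(j\notin J),\\
n^{-1/8}\le|t_a|\le m(\log\log n)^2,\qquad|t_a-t_{a'}|\ge n^{-1/8}\quad(a\ne a').
\end{gathered}
\end{equation}
By \eqref{e:sum}, \eqref{e:jac} and \eqref{e:dens}, the probability that $\Theta$ lies in
a given set is at most
\[
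o(1)+\ell^C\sum_Jn^{s-m/2}\int\prod_{i=1}^se^{-c|x_i|}\,d\lambda_J\,dx_1\cdots dx_s\,dd .
\]
The integral is over that set, with $\lambda_J$ in a cube of side $2\ell/\sqrt n$ and
$d\in B_\varpi$. Without further restriction the powers of $n$ cancel, and the bound is a
fixed power of $\ell$.

The restriction $\lambda_j<\ell^{-C_1}n^{-1/2}$ gains a factor $\ell^{-C_1}$, which
suffices if $C_1$ is large. The restriction $d_j<n^{1/3}$, $j\notin J$, gains a power of
$n$, because $d_j\ge-m\ell$ on $B_\varpi$. So do the restrictions $|t_a|<n^{-1/8}$ and
$|t_a-t_{a'}|<n^{-1/8}$, which confine $d_J$ or one of the $x_{iJ}$ to a small ball. The
restriction $|x_i|>(\log\log n)^2$ gains $\exp\{-c(\log\log n)^2\}$, which is smaller than
every power of $1/\ell$. Since $t_a=\sum_{i\in h}(\hat z_i-a_i)X_{iJ}$, this proves
\eqref{e:regular}.

Step 1 and \eqref{e:regular} give $J^*\subset J$ and the stated bound on $L$. Finally, if
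$\partial_j\Psi(\lambda^*)>0$, then w.h.p.\ $D_j\ge cn$ by \eqref{e:trunc}, whereas
$j\in J$ would imply $|D_j|\le m\ell$.\hfill$\square$

% ----------------------------------------------------------------------
\subsection{Counting subsets of the Poisson process}\label{sec:count}

In this section $J\neq\emptyset$ is fixed, $s=|J|$, and $N\to\infty$ is a nonrandom
parameter. Put
\[
u_i\equiv\Gamma_i/N,\qquad V_i\equiv\varepsilon_i\cX_{iJ},\qquad
p_i\equiv\frac1{1+e^{u_i}},\qquad Z\equiv\prod_{i\ge1}(1+e^{-u_i}).
\]
The $V_i$ have covariance matrix $Q_J$ and a symmetric density $q(v)\le Ce^{-c|v|}$. For a
finite set $F$ of indices, let $u(F)$ and $V(F)$ be the sums of $u_i$ and $V_i$ over $F$.
Define the probability measure
\[
\mu(F)\equiv e^{-u(F)}/Z ,
\]
under which the indices belong to $F$ independently, with probabilities $p_i$.

By Campbell's formula the $k$th cumulant of $\sum_if(u_i)$ is $N\int_0^\infty f^k$. We use
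the integrals
\[
\int_0^\infty\log(1+e^{-u})\,du=\int_0^\infty\frac{u\,du}{1+e^u}=\frac{\pi^2}{12},\qquad
\int_0^\infty\log^2(1+e^{-u})\,du=\frac{\zeta(3)}4 .
\]
In particular,
\begin{equation}\label{e:logZ}
N^{-1/2}(\log Z-\pi^2N/12)\dto\mathcal N(0,\zeta(3)/4).
\end{equation}

Three groups of indices are singled out:
\[
P_1\equiv\{i\colon1\le u_i<2\},\qquad P_2\equiv\{i\colon2\le u_i<3\},\qquad
P_3\equiv\{i\colon u_i>\tfrac34\log N\}.
\]
The first will spread out $u(F)$ and the second will spread out $V(F)$. A typical set
contains many elements of the third group, but two typical sets share none, and this will
supply independence. By Campbell's formula, the event
\[
\Omega_N\equiv\Bigl\{|P_1|\ge N/2,\ |P_2|\ge N/2,\ \sum_{i\in P_3}p_i\ge N^{1/4}/2,\
\sum_{i\in P_3}p_i^2\le N^{-1/4}\Bigr\}
\]
occurs w.h.p. Let $\cG$ be the $\sigma$-field generated by $\Gamma=(\Gamma_i)$ and the
$V_i$, $i\notin P_3$. Define
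\begin{equation}\label{e:M}
M\equiv\Bigl(\sum_ip_iu_i,\ \sum_{i\notin P_3}p_iV_i\Bigr)=(\pi^2N/12,\,0)+O_p(\sqrt N).
\end{equation}
Let $\cI\equiv\{F\colon|F\cap P_3|\ge N^{1/5}\}$. On $\Omega_N$, Chernoff's bound gives
$\mu(\cI^c)\le\exp(-cN^{1/4})$. For $v\in\R^s$ define a measure on $\R$ by
\[
\nu_v(\cdot)\equiv\sum_{F\in\cI}\mu(F)\,q^{*|F\cap P_3|}\bigl(v-V(F\setminus P_3)\bigr)\,
\ind(u(F)\in\cdot).
\]

\begin{lemma}[Local limit]\label{lem:llt}
Let $f$ be the indicator of a bounded interval, or $f(u)=e^u\ind(u\le-w)$ with $w\ge0$.
Then
\[
\sup_{y,v}\Bigl|N^{(s+1)/2}\int f(u-y)\,\nu_v(du)
-\psi\Bigl(\frac{(y,v)-M}{\sqrt N}\Bigr)\int f\Bigr|\pto0 .
\]
In particular, w.h.p.\ $\sup_{y,v}\nu_v([y,y+1])\le CN^{-(s+1)/2}$.
\end{lemma}

\begin{proof}
We use the method of Stone (1965). Suppose first that $f$ is continuous and integrable, and
that $\hat f(\omega_0)=\int e^{-i\omega_0u}f(u)\,du$ vanishes outside $[-K,K]$. Write
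$\omega=(\omega_0,\omega_1)\in\R\times\R^s$. By Fourier inversion,
\[
\int f(u-y)\,\nu_v(du)=(2\pi)^{-s-1}\int\hat f(\omega_0)e^{-i\omega'(y,v)}
\varphi_\cI(\omega)\,d\omega,
\]
where
\[
\varphi_\cI(\omega)\equiv\sum_{F\in\cI}\mu(F)\,
e^{i\omega_0u(F)+i\omega_1'V(F\setminus P_3)}\,\hat q(\omega_1)^{|F\cap P_3|}.
\]
For $|\omega_1|>1$ we have
$|\varphi_\cI(\omega)|\le|\hat q(\omega_1)|^2\exp(-cN^{1/5})$, so this region contributes
$o(N^{-(s+1)/2})$. The remaining region is bounded. On it we may replace $\varphi_\cI$ by
the sum $\varphi$ over all $F$, at a cost $O(\mu(\cI^c))$.

Given $\cG$, $\varphi$ is the characteristic function of a sum of independent vectors
$\ind(i\in F)(u_i,V_i)$. This sum has mean $M$. By Campbell's formula the third absolute
moments of its terms add up to $O_p(N)$, and its covariance matrix divided by $N$
converges in probability to
\[
\int_0^\infty\frac{e^u}{(1+e^u)^2}\operatorname{diag}(u^2,Q_J)\,du
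=\operatorname{diag}(\pi^2/6,\,Q_J/2).
\]
By Lyapunov's theorem, $e^{-i\omega'M/\sqrt N}\varphi(\omega/\sqrt N)$ converges in
probability to the characteristic function of $\psi$. The factors with $i\in P_1$ give
\[
|\varphi(\omega)|\le\exp\Bigl\{-c\sum_{i\in P_1}
\bigl(1-\cos(\omega_0u_i+\omega_1'V_i)\bigr)\Bigr\}.
\]
Given their number, the points $(u_i,V_i)$, $i\in P_1$, taken in random order, are i.i.d.\
with a density. The function $(1-\cos(\omega_0u+\omega_1'V))/|\omega|^2$ extends
continuously, in polar coordinates for $\omega$, to the compact set
$[0,K+1]\times\mathbb S^s$. It is bounded by $u^2+|V|^2$ and has a positive mean at each
point of that set. The uniform law of large numbers now shows that w.h.p.\
$|\varphi(\omega)|\le e^{-cN|\omega|^2}$ for all $|\omega|\le K+1$. Rescaling $\omega$ by
$\sqrt N$ and using dominated convergence proves the claim for this $f$, uniformly in
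$(y,v)$.

The indicator of a bounded interval lies between two functions of this kind whose
integrals are arbitrarily close [Selberg's functions; see Vaaler (1985)]. This proves the
claim for intervals, and hence the uniform bound. The exponential case follows by
approximation with step functions, the tail being controlled by the uniform bound.
\end{proof}

Now let $\alpha\in\R^s$ and $\cT\subset\R^s$ be nonrandom, possibly depending on $N$, with
\begin{equation}\label{e:targets}
\begin{gathered}
\min_j\alpha_j\ge N^2,\qquad1\le|\cT|\le2^s,\qquad\max_{t\in\cT}|t|=o(\sqrt N),\\
|t-t'|>4N/\min_j\alpha_j\quad\text{for distinct }t,t'\in\cT .
\end{gathered}
\end{equation}
For $y\le2N$, let $I_F(y)$ be the indicator that $F$ is nonempty and, for some $t\in\cT$,
\begin{equation}\label{e:hit}
t+V(F)\ge0,\qquad u(F)+\alpha'(t+V(F))\le y .
\end{equation}
By \eqref{e:targets} there is at most one such $t$. Put
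\[
W(y)\equiv\sum_FI_F(y),\qquad
\Lambda_0(y)\equiv\frac{|\cT|Ze^y}{N^{(s+1)/2}\prod_j\alpha_j},\qquad
\Lambda(y)\equiv\Lambda_0(y)\,\psi\Bigl(\frac{(y,0)-M}{\sqrt N}\Bigr).
\]

\begin{lemma}[Number of solutions]\label{lem:count}
Assume \eqref{e:targets}.
\begin{enumerate}
\item[(i)] Let $y\le2N$ and a family $\cA$ of sets be determined by $\Gamma$. On
$\Omega_N$,
\[
E\Bigl[\sum_{F\in\cA}I_F(y)\Bigm|\Gamma\Bigr]\le C\Lambda_0(y)N^{(s+1)/2}\mu(\cA).
\]
If membership in $\cA$ depends only on $F\setminus P_1$, the right side can be replaced by
$C\Lambda_0(y)(\mu(\cA)+e^{-cN})$.
\item[(ii)] Let $\bar y=\pi^2N/12+O_p(\sqrt N)$ be determined by $\Gamma$, and let
$y=\bar y+O_p(1)$ be $\cG$-measurable. If $\Lambda(y)$ converges in probability to a
positive constant, then $W(y)$ converges in distribution to a Poisson variable with that
mean. If $\Lambda(y)\pto\infty$, then $W(y)/\Lambda(y)\pto1$.
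\end{enumerate}
\end{lemma}

\begin{proof}
We work on $\Omega_N$.

\step{1} The event \eqref{e:hit} says that $V(F)$ lies in a disjoint union of simplices,
of total volume
\[
v_F=\frac{|\cT|\{(y-u(F))^+\}^s}{s!\prod_j\alpha_j}
=\Lambda_0(y)N^{(s+1)/2}\mu(F)\,k(y-u(F)),\qquad k(w)\equiv\frac{e^{-w}(w^+)^s}{s!}.
\]
By Lemma~\ref{lem:conv}, $E[I_F(y)|\Gamma]\le C|F|^{-s/2}v_F$ for nonempty $F$. Since $k$
is bounded, the first bound in (i) follows.

The Kolmogorov--Rogozin inequality [Rogozin (1961)] states that a sum of independent
variables falls in a given interval of length $1/2$ with probability at most
$C\{\sum_i(1-a_i)\}^{-1/2}$, where $a_i$ is the largest such probability for the $i$th
term. For the terms of $u(F\cap P_1)$ we have $1-a_i=p_i\ge c$. Hence
$\mu(u(F\cap P_1)\in[w,w+1])\le CN^{-1/2}$ for every $w$. The suprema of $k$ over the
intervals $[j,j+1]$ are summable. Conditioning on $F\setminus P_1$, we obtain
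\begin{equation}\label{e:vol}
\sum_{F\in\cA}v_F\le C\Lambda_0(y)N^{s/2}\mu(\cA)
\end{equation}
whenever $\cA$ depends only on $F\setminus P_1$. By Chernoff's bound
$\mu(|F\cap P_2|<cN)\le e^{-cN}$. Splitting $\cA$ according to this event proves the
second bound in (i).

\step{2} We turn to (ii). By \eqref{e:M}, the ratio $\Lambda(y)/\Lambda_0(\bar y)$ and its
inverse are $O_p(1)$. Fix a large $K$ and work on the event $|y-\bar y|\le K$. Since $I_F$
is nondecreasing, we may replace $y$ by $\bar y+K$ in upper bounds. Let
$W'\equiv\sum_{F\in\cI}I_F(y)$. Part (i) with $\cA=\cI^c$ gives
\begin{equation}\label{e:WW}
W(y)-W'=o_p(\Lambda(y)).
\end{equation}
Insert $1=\mu(F)Ze^{u(F)}$ in each term of $W'$, and substitute
$w_j=\alpha_j(t+V(F))_j$. With $w/\alpha$ denoting the coordinatewise ratio,
\[
E[W'|\cG]=\frac{Ze^y}{\prod_j\alpha_j}\sum_{t\in\cT}\int_{\R_+^s}\int
e^{u-y}\ind\Bigl(u-y\le-\sum_jw_j\Bigr)\,\nu_{w/\alpha-t}(du)\,dw .
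\]
For fixed $w$ we have $w/\alpha-t=o(\sqrt N)$. By Lemma~\ref{lem:llt}, the inner integral
multiplied by $N^{(s+1)/2}$ equals
$e^{-\sum_jw_j}\psi(((y,0)-M)/\sqrt N)+o_p(1)$, and w.h.p.\ it is at most
$Ce^{-\sum_jw_j}$ for all $w$. By dominated convergence,
\begin{equation}\label{e:mean}
E[W'|\cG]=\Lambda(y)(1+o_p(1)).
\end{equation}

\step{3} For $F,F'\in\cI$ write $F\sim F'$ if $F\cap F'\cap P_3\ne\emptyset$. Given $\cG$,
the variable $I_F$ is independent of the family $\{I_{F'}\colon F'\not\sim F\}$. Put
\[
\mathsf b_1\equiv\sum_{F\sim F'}E[I_F|\cG]\,E[I_{F'}|\cG],\qquad
\mathsf b_2\equiv\sum_{F\sim F',\,F\ne F'}E[I_FI_{F'}|\cG].
\]
Call a pair \emph{separated} if both $F\setminus F'$ and $F'\setminus F$ contain at least
$cN$ elements of $P_2$. For small $c$, the other pairs have $\mu\otimes\mu$ measure at
most $e^{-cN}$. For a separated pair, condition on the marks outside these two subsets of
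$P_2$. Lemma~\ref{lem:conv} then shows that $(V(F),V(F'))$ has a joint density bounded by
$CN^{-s}$. For any distinct nonempty $F,F'$ the joint density is bounded by $C$. Indeed,
if $F\subset F'$, then $V(F)$ and $V(F'\setminus F)$ are independent with bounded
densities, and if neither set contains the other we condition on the marks in $F\cap F'$.

The terms of $\mathsf b_1$ are treated in the same way after the marks in $P_3$ are
replaced, in $V(F')$, by independent copies. Both density bounds remain valid, and the
bound $C$ now covers $F=F'$ as well. The proof of \eqref{e:vol} applies to pairs of sets.
Hence, at the threshold $\bar y+K$,
\begin{align*}
E[\mathsf b_1+\mathsf b_2|\Gamma]
&\le C\sum_{F\sim F'}v_Fv_{F'}\{N^{-s}+\ind(F,F'\text{ not separated})\}\\
&\le C\Lambda_0(\bar y+K)^2\Bigl(\sum_{i\in P_3}p_i^2+N^se^{-cN}\Bigr).
\end{align*}
Therefore $\mathsf b_1+\mathsf b_2=o_p(\Lambda(y)^2)$.

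Only the finitely many $F$ with $u(F)\le y$ contribute to $W'$. For indicators with the
above independence property, Theorem 1 of Arratia, Goldstein and Gordon (1989) bounds the
total variation distance between the law of their sum and the Poisson law with the same
mean by $2(\mathsf b_1+\mathsf b_2)$. Applied given $\cG$, together with \eqref{e:WW} and
\eqref{e:mean}, this proves the first claim of (ii). The second follows from Chebyshev's
inequality, since $\operatorname{Var}(W'|\cG)\le E[W'|\cG]+\mathsf b_2$.
\end{proof}

% ----------------------------------------------------------------------
\subsection{Proof of Theorem~\ref{thm:4}}\label{sec:p4}

\prt{1} By Theorem~\ref{thm:3} we may compute probabilities as if $\hbN=\bN$, with $\bN$
independent of $\Theta$. We condition on $\Theta$. It suffices to prove each limit along
an arbitrary sequence of values of $\Theta$ that satisfy \eqref{e:regular} and the bound
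on $L$, and by passing to subsequences we may take $J$ fixed. Then $L$ and $N$ are
nonrandom and of exact order $\log n$. Label the items in $\cC$ by increasing $|r_i|$, so
that $\theta|r_i|=u_i$ and $\sgn(r_i)X_{iJ}=V_i$. The same conventions are used in the
next two sections.

A point $z\in\{0,1\}^n$ is described by $a=(z_i)_{i\in h}$ and
$F=\{i\notin h\colon z_i\ne\hat z_i\}$. If $z$ is feasible and $\theta\delta(z)\le2N$,
then $F\subset\cC$ by \eqref{e:deficit}, because $N^2=o(\ell)$. Likewise, every set of
Poisson indices with $u(F)\le2N$ lies in $\cC$. For $F\subset\cC$, the slack of $z$ in the
constraints $J$ is $t_a+V(F)$, and
\[
\theta\delta(z)=u(F)+\theta\hat\lambda_J'(t_a+V(F)).
\]
Moreover, by \eqref{e:trunc} and \eqref{e:regular},
\begin{equation}\label{e:others}
\text{every $z\in[0,1]^n$ that agrees with $\hat z$ outside $h\cup\cC$ satisfies the
constraints $j\notin J$.}
\end{equation}
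Take $\alpha=\theta\hat\lambda_J$ and $\cT=\{t_a\}$. By \eqref{e:regular},
$\min_j\alpha_j\ge n^{1/3}$, $|\cT|=2^s$ and \eqref{e:targets} holds. Also, $F=\emptyset$
cannot satisfy \eqref{e:hit} with $y\le2N$, since $|t_a|\ge n^{-1/8}$. Thus, for $y\le2N$,
$W(y)$ is exactly the number of feasible binary points with $\theta\delta(z)\le y$.

\prt{2} Since $\prod_j\alpha_j=e^L(\rho/N)^s$, we have $\Lambda_0(y)=e^{y-\bar y}$, where
\begin{equation}\label{e:ybar}
\bar y\equiv L-\log(2^sZ)-\frac{s-1}2\log N+s\log\rho .
\end{equation}
By \eqref{e:logZ} and $L=\pi^2N/6$, we have $\bar y=\pi^2N/12+O_p(\sqrt N)$. The variable
\[
A'\equiv\bar y-\log\psi\bigl(((\bar y,0)-M)/\sqrt N\bigr)
\]
is $\cG$-measurable and equals $\bar y+O_p(1)$, and $\Lambda(A'+y)\pto e^y$ for fixed $y$.
Lemma~\ref{lem:count}(ii) gives claim (i) with $A'$ in place of $A$.

It remains to compare $A$ and $A'$. The items outside $h\cup\cC$ have
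$\theta|r_i|\ge c\log^2n$, so they contribute $o_p(1)$ to the sums in \eqref{e:A}. The
same is true of the Poisson points with $\Gamma_i>\rho\ell$. The items in $h$ contribute
$s\log2$ to $\Phi$ and nothing to the other sums. Further,
$\sum_{i\in P_3}p_iV_i=o_p(1)$ and $\bar y=L-\Phi+O_p(\log N)$. The arguments of $\psi$ in
$A$ and $A'$ are therefore $O_p(1)$ and differ by $o_p(1)$, so $A-A'\pto0$. Since $W$ is
monotone and the limit law is continuous in $y$, claim (i) follows.

\prt{3} By Part 2,
\begin{equation}\label{e:tight}
\theta\Delta=\bar y+O_p(1).
\end{equation}
Multiplying by $N$ and using \eqref{e:ybar},
\[
\rho n\Delta=\frac{3L^2}{\pi^2}-N\Bigl(\log Z-\frac{\pi^2N}{12}\Bigr)+O_p(N\log N).
\]
By \eqref{e:logZ}, the middle term is asymptotically normal with variance
$N^3\zeta(3)/4=54\zeta(3)L^3/\pi^6$. Since $L=\kappa\log n+O(\log\log n)$, claim (ii)
follows.\hfill$\square$

% ----------------------------------------------------------------------
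\subsection{Proof of Theorem~\ref{thm:5}}\label{sec:p5}

Put $N_\gamma\equiv\sqrt\gamma N$ and $\theta_\gamma\equiv\rho n/N_\gamma$, and define
\[
Z_\gamma\equiv\prod_{i\in\cC}(1+e^{-\theta_\gamma|r_i|}),\qquad
\Xi\equiv Z_\gamma\exp(\theta_\gamma\gamma\Delta).
\]
Up to a factor $1+o_p(1)$, $Z_\gamma$ is the product $Z$ of Section~\ref{sec:count} with
parameter $N_\gamma$. By \eqref{e:tight},
\begin{equation}\label{e:level}
\theta_\gamma\gamma\Delta=\sqrt\gamma\,\bar y+O_p(1).
\end{equation}
Hence \eqref{e:logZ} gives $\log\Xi=\sqrt\gamma L+O_p(\sqrt L)$. When $\gamma=1$ the term
$\log Z$ cancels by \eqref{e:ybar}, and w.h.p.\ $|\log\Xi-L|\le C\log L$. In view of
\eqref{e:ST} and Theorem~\ref{thm:3}, it suffices to show that w.h.p.
\begin{equation}\label{e:goal}
S(\gamma)\ge\ell^{-C}\Xi\qquad\text{and}\qquad T(\gamma)\le\ell^C\Xi
\quad\text{for all branching rules}.
\end{equation}

\prt{1} We prove the lower bound. Apply Lemma~\ref{lem:count}(ii) with parameter
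$N_\gamma$, with the single target $t_0$ corresponding to $a=0$, with the artificial prices
$\alpha_j=\ell^{2s+4}$, and with both thresholds of that lemma equal to
\[
y\equiv\sqrt\gamma\,\bar y-\log N=\pi^2N_\gamma/12+O_p(\sqrt N).
\]
By \eqref{e:level}, w.h.p.\ $\Lambda(y)\ge\ell^{-C}\Xi$, which tends to infinity. So
w.h.p.\ there are at least $\ell^{-C}\Xi$ sets $F\subset\cC$ with
\begin{equation}\label{e:family}
\theta_\gamma\sum_{i\in F}|r_i|\le y,\qquad|t_0+V(F)|\le\ell^{-2s-3}.
\end{equation}
Let $z^F$ be the binary point described by $F$ and $a=0$. We show that no face of value at
most $\LP-\gamma\Delta$ contains two of these points.

All one-dimensional projections of $V_i$ on unit vectors have densities bounded by $C$. So
the probability that one of $s$ given marks is within distance $\eta$ of the span of the
others is $O(\eta)$. By a union bound, w.h.p.\ every $s\times s$ matrix formed from
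distinct marks $V_i$, $i\le\ell^2$, has smallest singular value at least $\ell^{-2s-1}$.

Let $F\neq F'$ satisfy \eqref{e:family}. Then $|V(F)-V(F')|<\ell^{-2s-1}$, so the
symmetric difference of $F$ and $F'$ has more than $s$ elements. The midpoint of $z^F$ and
$z^{F'}$ equals $1/2$ in these coordinates, and its slack in the constraints $J$ has norm
at most $\ell^{-2s-3}$. By the singular value bound, we can make this slack exactly zero
by moving $s$ of these coordinates by at most $\ell^{-2}$ each. The resulting point $z$
lies in every face that contains $z^F$ and $z^{F'}$, and it is feasible by
\eqref{e:others}. Each moved coordinate has $\theta_\gamma|r_i|\le y\le2N$. Hence, by
\eqref{e:deficit} and \eqref{e:level}, w.h.p.\ for all such $F,F'$,
\[
\theta_\gamma\delta(z)\le y+2sN\ell^{-2}<\theta_\gamma\gamma\Delta .
\]
Any face containing both points thus has value greater than $\LP-\gamma\Delta$. This
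proves the first inequality in \eqref{e:goal}.

\prt{2} We prove the upper bound, working with the original items. The solution computed
at a node is a vertex of the polytope $\{z\in[0,1]^n\colon\sum X_iz_i\le b\}$. Distinct
split nodes have distinct solutions. Indeed, either their faces are disjoint, or one
descends from the other and fixes a coordinate that was fractional there. So $T(\gamma)$
is at most the number of vertices with $\delta(z)\le\gamma\Delta$, whatever the rule.
Since w.h.p.\ $\Delta\le\ell/n$, this number is at most $\Xi R$, where
\[
R\equiv Z_\gamma^{-1}\sum_{\text{vertices }z\colon\,\delta(z)\le\ell/n}
e^{-\theta_\gamma\delta(z)} .
\]
It remains to show that w.h.p.\ $R\le\ell^C$.

Let $z$ be a vertex in this sum and $H$ its set of fractional coordinates. There is a set
$J'$ of constraints that are tight at $z$, with $|J'|=|H|\le m$, such that
$(X_{iJ'})_{i\in H}$ is nonsingular. Put $a=(z_i)_{i\in h\setminus H}$ and
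$F=\{i\notin h\cup H\colon z_i\ne\hat z_i\}$. The quadruple $(H,J',a,F)$ determines $z$.
By \eqref{e:deficit} we have $F\subset\cC$, $\delta(z)\ge\sum_{i\in F}|r_i|$, and
\[
|z_i-\ind(r_i>0)|\le\eta_i\equiv\min\{1,\ell/(n|r_i|)\}\qquad\text{for }i\in H,
\]
where $\eta_i=1$ for $i\in h$. Tightness of the constraints $J'$ therefore implies
\begin{equation}\label{e:para}
\Bigl(D-\sum_{i\in h\setminus H}a_iX_i+\sum_{i\in F}\sgn(r_i)X_i\Bigr)_{J'}
\in\Bigl\{\sum_{i\in H}w_iX_{iJ'}\colon|w_i|\le\eta_i\Bigr\}.
\end{equation}

Fix a pair $\varpi$ with $J\neq\emptyset$, fix $(H,J',a)$, and condition as in Step 3 of
Section~\ref{sec:p3}. Suppose that $G_\varpi$ holds, $|\cC|\le\ell^2$ and $|X_i|\le\ell$
for $i\in H$. The set on the right of \eqref{e:para} has volume at most
$(2\ell)^m\prod_{i\in H}\eta_i$. The box that contains $B_\varpi$ has all sides at least
one. So, for each $F$, the values of $D\in B_\varpi$ that satisfy \eqref{e:para} have
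volume at most $\ell^Cn^{(m-s)/2}\prod_{i\in H}\eta_i$. By \eqref{e:dens} their
conditional probability is at most
\[
\ell^Cn^{-s/2}\prod_{i\in H}\eta_i+e^{-cn}.
\]
The weights $Z_\gamma^{-1}\exp(-\theta_\gamma\sum_{i\in F}|r_i|)$, $F\subset\cC$, are
fixed by the conditioning and add up to one. Given the items in $h$, the $\eta_i$ with
$i\notin h$ are independent, and $E_h\eta_i\le C\ell\log n/n$ because $r_i$ has a bounded
density. Consequently,
\[
\sum_{|H|\le m}E_h\prod_{i\in H}\eta_i\le(1+m+C\ell\log n)^m\le\ell^C .
\]
The number of choices of $(J',a)$ is bounded. By \eqref{e:sizes},
\[
\sum_\varpi E[R\,\ind(E_\varpi)\ind(\text{\eqref{e:trunc} holds})]
\le\sum_\varpi\ell^Cn^{-s/2}P(G_\varpi)+o(1)\le\ell^C .
\]
Markov's inequality, with a larger $C$, gives $R\le\ell^C$ w.h.p.\hfill$\square$

% ----------------------------------------------------------------------
\subsection{Proof of Theorem~\ref{thm:6}}

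Use the notation of Section~\ref{sec:p4}. The changed items are the $s$ items in $h$ and
the set $F^*$ that describes $z^*$. By \eqref{e:tight}, $I_{F^*}(\bar y+K)=1$ with
probability close to one when $K$ is large, and $\Lambda_0(\bar y+K)=e^K$. Fix such a $K$.

For (i), let $\cA$ be the family of sets that contain an index with $u_i>\log N+K'$, or no
index with $u_i>\log N-K'$. It depends only on $F\setminus P_1$. By Campbell's formula,
$\sum_ip_i\ind(u_i>\log N+w)\pto e^{-w}$ for each $w$. Hence
\[
\mu(\cA)\le e^{-K'}+\exp(-e^{K'})+o_p(1).
\]
The second bound in Lemma~\ref{lem:count}(i) shows that $F^*\in\cA$ has small probability
when $K'$ is large. Thus $\max_{i\in F^*}\Gamma_i=N\log N+O_p(N)$. Since
$\Gamma_i=i+O(i^{2/3})$ a.s., claim (i) follows.

For (ii), put $P\equiv\{i\colon i\le vN-s\}$. By Campbell's formula,
\[
\sum_{i\in P}p_i=N\int_0^v\frac{du}{1+e^u}+O_p(\sqrt N),
\]
and w.h.p.\ $\sum_ip_i\le N$. Let $\cA$ be the family of sets for which $|F\cap P|$
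differs from $\sum_{i\in P}p_i$ by more than $K'\sqrt{N\log N}$. Bernstein's inequality
gives $\mu(\cA)\le2N^{-K'^2/3}$ for large $N$. Choose $K'^2>3(s+1)/2$. By the first bound
in Lemma~\ref{lem:count}(i), w.h.p.\ no $F\in\cA$ has $I_F(\bar y+K)=1$. Letting
$K\to\infty$ proves claim (ii).\hfill$\square$

% ======================================================================
\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}
\item \textsc{Arratia, R., Goldstein, L.} and \textsc{Gordon, L.} (1989). Two moments
suffice for Poisson approximations: The Chen--Stein method. \emph{Ann. Probab.}
\textbf{17} 9--25.
\item \textsc{Balas, E.} and \textsc{Zemel, E.} (1980). An algorithm for large zero-one
knapsack problems. \emph{Oper. Res.} \textbf{28} 1130--1154.
\item \textsc{Beier, R.} and \textsc{V\"ocking, B.} (2004). Probabilistic analysis of
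knapsack core algorithms. In \emph{Proc. SODA 2004}.
\item \textsc{Borgs, C., Chayes, J.} and \textsc{Pittel, B.} (2001). Phase transition and
finite-size scaling for the integer partitioning problem. \emph{Random Structures
Algorithms} \textbf{19} 247--288.
\item \textsc{Borst, S., Dadush, D., Huiberts, S.} and \textsc{Tiwari, S.} (2021). On the
integrality gap of binary integer programs with Gaussian data. In \emph{Proc. IPCO 2021}.
arXiv:2012.08346.
\item \textsc{Borst, S., Dadush, D.} and \textsc{Mikulincer, D.} (2023). Integrality gaps
for random integer programs via discrepancy. In \emph{Proc. SODA 2023}. arXiv:2203.11863.
\item \textsc{Chernozhukov, V.} (2005). Extremal quantile regression. \emph{Ann. Statist.}
\textbf{33} 806--839.
\item \textsc{Chv\'atal, V.} (1980). Hard knapsack problems. \emph{Oper. Res.} \textbf{28}
1402--1411.
\item \textsc{Dey, S. S., Dubey, Y.} and \textsc{Molinaro, M.} (2021). Branch-and-bound
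solves random binary IPs in polytime. In \emph{Proc. SODA 2021}. Cited from the revised
version, arXiv:2007.15192.
\item \textsc{Dyer, M. E.} and \textsc{Frieze, A. M.} (1989). Probabilistic analysis of
the multidimensional knapsack problem. \emph{Math. Oper. Res.} \textbf{14} 162--176.
\item \textsc{Erd\H os, P.} and \textsc{Lehner, J.} (1941). The distribution of the number
of summands in the partitions of a positive integer. \emph{Duke Math. J.} \textbf{8}
335--345.
\item \textsc{Fristedt, B.} (1993). The structure of random partitions of large integers.
\emph{Trans. Amer. Math. Soc.} \textbf{337} 703--735.
\item \textsc{Goldberg, A. V.} and \textsc{Marchetti-Spaccamela, A.} (1984). On finding
the exact solution of a zero-one knapsack problem. In \emph{Proc. STOC 1984}.
\item \textsc{Jeroslow, R. G.} (1974). Trivial integer programs unsolvable by
branch-and-bound. \emph{Math. Program.} \textbf{6} 105--109.
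\item \textsc{Kaibel, V.} and \textsc{Weltge, S.} (2015). Lower bounds on the sizes of
integer programs without additional variables. \emph{Math. Program.} \textbf{154}
407--425.
\item \textsc{Knight, K.} (2001). Limiting distributions of linear programming estimators.
\emph{Extremes} \textbf{4} 87--103.
\item \textsc{Koenker, R.} and \textsc{Bassett, G.} (1978). Regression quantiles.
\emph{Econometrica} \textbf{46} 33--50.
\item \textsc{Land, A. H.} and \textsc{Doig, A. G.} (1960). An automatic method of solving
discrete programming problems. \emph{Econometrica} \textbf{28} 497--520.
\item \textsc{Lueker, G. S.} (1982). On the average difference between the solutions to
linear and integer knapsack problems. In \emph{Applied Probability--Computer Science: The
Interface} \textbf{1}. Birkh\"auser, Boston.
\item \textsc{Pollard, D.} (1991). Asymptotics for least absolute deviation regression
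estimators. \emph{Econometric Theory} \textbf{7} 186--199.
\item \textsc{Portnoy, S.} (2012). Nearly root-$n$ approximation for regression quantile
processes. \emph{Ann. Statist.} \textbf{40} 1714--1736.
\item \textsc{Rogozin, B. A.} (1961). An estimate for concentration functions.
\emph{Theory Probab. Appl.} \textbf{6} 94--97.
\item \textsc{Smith, R. L.} (1994). Nonregular regression. \emph{Biometrika} \textbf{81}
173--183.
\item \textsc{Stone, C.} (1965). A local limit theorem for nonlattice multi-dimensional
distribution functions. \emph{Ann. Math. Statist.} \textbf{36} 546--551.
\item \textsc{Vaaler, J. D.} (1985). Some extremal functions in Fourier analysis.
\emph{Bull. Amer. Math. Soc.} \textbf{12} 183--216.
\end{list}

\end{document}
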